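\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}

\title[A Sharp Sobolev Inequality for Elliptic Systems]{A Sharp Sobolev Inequality for Elliptic Systems on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be an elliptic, possibly overdetermined, pseudodifferential system of order $s>0$ on a closed Riemannian $n$-manifold, and let $1<p<\frac ns$. We prove that for some $B\in\R$,
\[ \|u\|_{\frac{np}{n-sp}}\le K_A\|Au\|_p+B\|u\|_{H^{s-1,p}}, \]
where $K_A$ is the supremum of the Euclidean best constants of the operators obtained by freezing the principal symbol of $A$. No smaller constant is possible. For geometric operators and $p<n$, each term may be raised to the power $\min(p,2)$. For first order geometric operators we also treat the endpoint $p=1$, which includes the Bourgain--Brezis inequality for differential forms and the Korn--Sobolev inequality. This answers for elliptic systems the question that Aubin asked for the gradient. The case $p>1$ rests on a sharp inequality for arbitrary pseudodifferential operators of order $-s$, with no ellipticity assumption.
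\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$. Let $1\le p<n$, and let $K$ be the best constant in the Euclidean inequality $\|u\|_{np/(n-p)}\le K\|\nabla u\|_p$. Aubin \cite{Aubin} showed that for each $\epsilon>0$,
\[ \|u\|_{\frac{np}{n-p}}\le (K+\epsilon)\|\nabla u\|_p+B_\epsilon\|u\|_p \]
holds on $M$, and he conjectured that one can take $\epsilon=0$. Hebey and Vaugon \cite{HV} proved this for $p=2$. Druet \cite{Druet99} and Aubin and Li \cite{AubinLi} proved it for $1<p<n$, in the stronger form in which every term is raised to the power $\min(p,2)$. The case $p=1$ is due to Druet \cite{Druet02}. For recent refinements in the scalar case see \cite{FJWX,MNQ,ZZ}.

The same question can be asked with any elliptic operator in place of the gradient. For $\Delta^{m/2}$ and $p=2$ it was answered by Hebey \cite{Hebey} when $m=2$, and by Carletti \cite{Carletti} and Zeitler \cite{Zeitler} for all integers $m$. Inequalities with a loss of $\epsilon$ were obtained for the Laplacian in $L^p$ by Biezuner and Montenegro \cite{BM}, for the Dirac operator by Raulot \cite{Raulot}, and for Riesz potentials by Han and Zhu \cite{HanZhu}. The classical way to remove $\epsilon$ uses pointwise estimates for positive solutions of an Euler--Lagrange equation. For a general system there is no positivity, and neither the Euclidean constant nor its extremals are known. To our knowledge the question has been open in this generality.

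Let $E,F$ be Hermitian or Euclidean vector bundles over $M$ with metric connections. In the real case all operators are assumed to preserve real sections. We write $\Psi^a$ for the classical pseudodifferential operators of order $a$, and $\|\cdot\|_{a,p}$ for the norm of the Bessel potential space $H^{a,p}$. If $S\in\Psi^a$ has principal symbol $\sigma_S$ and $y\in M$, then $S_y=\sigma_S(y,D)$ is the corresponding homogeneous Fourier multiplier on $T_yM$. We call $A\in\Psi^s(F,E)$ \emph{elliptic} if $\sigma_A(y,\xi)$ is injective for $\xi\neq0$, and we set
\[ q=\frac{np}{n-sp},\qquad K_A=\sup_{y\in M}\ \sup_{0\ne v\in C_c^\infty(T_yM;F_y)}\frac{\|v\|_q}{\|A_yv\|_p}. \]

We call $A$ \emph{geometric} if for each $y$, in normal coordinates and radially parallel frames centered at $y$, its full symbol $\sigma_s+\sigma_{s-1}+\cdots$ satisfies
\begin{equation}\label{geom} \partial_x\sigma_s(0,\xi)=0,\qquad \sigma_{s-1}(0,\xi)=0. \end{equation}
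The connection coefficients vanish at $y$, so $\nabla^m$ followed by any parallel bundle map is geometric. This covers $\dd+\dd^*$ and the Dirac, twistor, Killing and conformal Killing operators. By the symbolic calculus, compositions of geometric operators and real powers of $1+\nabla^*\nabla$ are geometric too.

\begin{theorem}\label{thm1}
Let $s>0$ and $1<p<\frac ns$, and let $A\in\Psi^s(F,E)$ be elliptic.
\begin{enumerate}
\item[(i)] There exists $B\in\R$ such that for all $u\in H^{s,p}(M;F)$,
\[ \|u\|_q\le K_A\|Au\|_p+B\|u\|_{s-1,p}. \]
\item[(ii)] If $A$ is geometric, $p<n$, and $\tau=\min(p,2)$, then there exists $B\in\R$ such that for all $u\in H^{s,p}(M;F)$,
\[ \|u\|_q^\tau\le K_A^\tau\|Au\|_p^\tau+B\|u\|_{s-1,p}^\tau. \]
\end{enumerate}
In neither inequality can $K_A$ be replaced by a smaller number.
\end{theorem}

The condition $p<n$ is automatic when $s\ge1$, so (ii) contains the sharp inequalities of \cite{HV,Druet99,AubinLi,Hebey,Carletti,Zeitler} quoted above.

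For $p=1$, ellipticity does not imply a Sobolev inequality. Van Schaftingen \cite{VS} showed that for constant coefficients the missing condition is that the operator be \emph{canceling}, which means $\bigcap_{\xi\ne0}\sigma_A(y,\xi)F_y=\{0\}$. Hounie and Picon \cite{HP} proved sufficiency for variable coefficients.

\begin{theorem}\label{thm2}
Let $p=1$ and $q=\frac n{n-1}$. Let $A$ be a first order elliptic differential operator with parallel principal symbol, and suppose that for some $C$ and all smooth $u$,
\begin{equation}\label{sob1} \|u\|_q\le C(\|Au\|_1+\|u\|_1). \end{equation}
Then there exists $B\in\R$ such that for all smooth $u$,
\[ \|u\|_q\le K_A\|Au\|_1+B\|u\|_1, \]
and $K_A$ cannot be replaced by a smaller number.
\end{theorem}

This applies to the symmetric gradient, to its trace-free part when $n\ge3$, and to $(\dd,\dd^*)$ on $k$-forms with $2\le k\le n-2$. The Euclidean inequality in the last case is due to Bourgain and Brezis \cite{BB} and Lanzani and Stein \cite{LS}.

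Theorem \ref{thm1} comes from a result that needs no ellipticity and allows constraints. Let $1<p<q<\infty$, $s=\frac np-\frac nq$, and $T\in\Psi^{-s}(E,F)$. Let $L,L'\in\Psi^0$ act on sections of $E$ and $F$ respectively, with principal symbols of constant rank. We write $(\cdot,\cdot)$ for the $L^2$ pairing. Let $K$ be the least number such that
\[ |(T_yf,h)|\le K\|f\|_p\|h\|_{q'} \]
for all $y\in M$ and all $f\in L^p(T_yM;E_y)$, $h\in L^{q'}(T_yM;F_y)$ with $L_yf=0$ and $L'_yh=0$. It is finite by the Hardy--Littlewood--Sobolev inequality. Set
\[ N(f)=\|f\|_{-1,p}+\|Lf\|_p,\qquad N'(h)=\begin{cases}\|h\|_{-1,q'}+\|L'h\|_{q'}&\text{if }L'\neq0,\\ 0&\text{if }L'=0.\end{cases} \]

\begin{theorem}\label{thm3}
There exists $B\in\R$ such that for all $f\in L^p(M;E)$ and $h\in L^{q'}(M;F)$,
\begin{equation}\label{main} |(Tf,h)|\le K\|f\|_p\|h\|_{q'}+B\big(N(f)\|h\|_{q'}+\|f\|_pN'(h)\big), \end{equation}
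and $K$ cannot be replaced by a smaller number. In particular, every $T\in\Psi^{-s}$ satisfies
\begin{equation}\label{garding} \|Tf\|_q\le \sup_{y\in M}\|T_y\|_{L^p\to L^q}\,\|f\|_p+B\|f\|_{-1,p}. \end{equation}
\end{theorem}

The analogue of \eqref{garding} for $p=q=2$ and $s=0$ follows from the sharp G\aa rding inequality for systems \cite{LN}. Constraints on both sides give access to gauge invariant inequalities. For $n=3$, $k=1$, and $p=\frac32$, the Euclidean model of the next result is the dual form of the Sobolev inequality for the curl studied by Frank and Loss \cite{FL}.

\begin{cor}\label{cor}
Let $M$ be oriented, let $0\le k\le n-1$, and let $p,r>1$ satisfy $\frac1p+\frac1r=1+\frac1n$. There exists $B\in\R$ such that for all smooth $k$-forms $\alpha$ and $(n-k-1)$-forms $\beta$,
\[ \Big|\int_M\alpha\wedge\dd\beta\Big|\le K\|\dd\alpha\|_p\|\dd\beta\|_r+B\big(\|\alpha\|_p\|\dd\beta\|_r+\|\dd\alpha\|_p\|\beta\|_r\big), \]
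where $K$ is the best constant in the same inequality on $\R^n$ with $B=0$.
\end{cor}

\begin{remark}\upshape
The power $1$ in Theorem \ref{thm1}(i) cannot be increased in general. On a flat torus with $n\ge9$, take $p=s=2$ and $A=\Delta-\Delta^{1/2}$, where $\Delta\ge0$. Let $u_\mu$ be a fixed cutoff times the Euclidean extremal $\mu^{(n-4)/2}(\mu^2+|x|^2)^{(4-n)/2}$ from \cite{Lieb}. Then $K_A\|\Delta u_\mu\|_2=\|u_\mu\|_q+O(\mu^{n-4})$, $\|\nabla u_\mu\|_2\simeq\mu$, and $\|u_\mu\|_2\simeq\mu^2$. Since $\|\Delta^{3/4}u_\mu\|_2^2\ge\|\nabla u_\mu\|_2^3/\|u_\mu\|_2\ge c\mu$, we get $K_A\|Au_\mu\|_2\le\|u_\mu\|_q-c\mu$, while $\|u_\mu\|_{1,2}\simeq\mu$.

We do not know whether (ii) holds when $s<1$ and $p\ge n$, or whether Theorem \ref{thm2} extends to higher order or to symbols that are not parallel.
\end{remark}

Section 2 proves Theorem \ref{thm3}, and Section 3 proves Theorem \ref{thm1}. A function that nearly violates the inequality concentrates at a point $y$, by the strict subadditivity behind Lions' concentration-compactness principle \cite{Lions}. Freezing the coefficients at $y$ costs a moment of $|f|^p$ about $y$. Before freezing, we multiply $f$ by a weight that decreases away from $y$. This lowers $\|f\|_p$ by a large multiple of that moment, and since $q>p$ it lowers $\|Tf\|_q$ by much less. No Euler--Lagrange equation is used. Moment estimates are also central to the earlier proofs, and in the scalar case a moment is absorbed by the Sobolev deficit in \cite{FJWX}.

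Section 4 proves Theorem \ref{thm2} by contradiction and blow-up, the scheme used in \cite{HV,Druet99,Hebey,Zeitler}. The additional difficulty is that $\|Au\|_1$ does not control $\|\nabla u\|_1$ in general \cite{Ornstein}, so the coefficients cannot be frozen directly. We first mollify, at a scale that is a high power of the distance to the concentration point. The estimates for pseudodifferential operators are collected in Appendix A.

\section{Proof of Theorem \ref{thm3}}

We write $d_y$ for the distance to $y$. Fix $\delta\in(0,1]$ such that $4\delta$ is less than the injectivity radius and normal coordinates on balls of radius $4\delta$ distort lengths by a factor at most $2$. Near $y$ we always use normal coordinates $x$ and radially parallel orthonormal frames, so that $dv_g=(1+O(|x|^2))dx$. We write $B_r=\{|x|<r\}$. Integrals are taken with respect to $dv_g$ unless $dx$ is written. Fix a smooth radial $\psi$ with $0\le\psi\le1$, equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$. Constants $C$ never depend on $y$ or on the functions being estimated.

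Let $\pi,\pi'$ be the orthogonal projections onto $\ker\sigma_L$ and $\ker\sigma_{L'}$. Since $\sigma_L$ has constant rank, its Moore--Penrose inverse is the principal symbol of some $L^+\in\Psi^0$. Then $Q=L^+L$ has principal symbol $1-\pi$, and $\|Qf\|_p\le CN(f)$. Define $Q'$ in the same way, with $Q'=0$ if $L'=0$. Replacing $T$ by $(1-Q')^*T(1-Q)$ does not change $K$, and it changes $(Tf,h)$ by a term allowed in \eqref{main}. We may therefore assume
\begin{equation}\label{reduce} \sigma_T=\pi'\sigma_T\pi. \end{equation}
If $K=0$, then $T\in\Psi^{-s-1}$ and \eqref{main} follows from the Sobolev embedding. So we assume $K>0$. By Lemma \ref{A1}, for Lipschitz $\chi$ with $0\le\chi\le1$,
\begin{equation}\label{Nchi} N(\chi f)\le C(1+\Lip\chi)N(f),\qquad N'(\chi h)\le C(1+\Lip\chi)N'(h). \end{equation}

\subsection{Concentration Analysis}\mbox{}

\textbf{Step 1:} For all $y\in M$ and all nonzero $f,h$,
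\begin{equation}\label{step1}
\begin{split}
|(Tf,h)|\le{}&\|f\|_p\|h\|_{q'}\left(K+C\frac{\int d_y|f|^p}{\int|f|^p}+C\frac{\int d_y|h|^{q'}}{\int|h|^{q'}}\right)\\
&+C\big(N(f)\|h\|_{q'}+\|f\|_pN'(h)\big).
\end{split}
\end{equation}

Normalize $\|f\|_p=\|h\|_{q'}=1$ and set $\mathcal E=N(f)+N'(h)+\int d_y(|f|^p+|h|^{q'})$. Since $T:L^p\to L^q$ is bounded, we may assume $\mathcal E\le1$. Lemma \ref{A2} with $k=\Lambda=\eta=1$ and $\mu=\mathcal E$ gives
\begin{equation}\label{mom} \int d_y|Sf|^p\le C\mathcal E\quad(S\in\Psi^0),\qquad \int d_y|Sf|^q\le C\mathcal E\quad(S\in\Psi^{-s}). \end{equation}
By Young's inequality, $\int d_y|Sf||h|\le C\mathcal E$ for $S\in\Psi^{-s}$. Also $\|Sf\|_q\le C\mathcal E$ for $S\in\Psi^{-s-1}$. Hence Lemma \ref{A3}(a) gives
\begin{equation}\label{pair} (Tf,h)=\int_{\R^n}\langle\psi Tf,\psi h\rangle dx+O(\mathcal E)=\int_{\R^n}\langle T_y(\psi f),\psi h\rangle dx+O(\mathcal E). \end{equation}

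Let $e=Q_y(\psi f)$ and $\tilde f=\psi f-e$, so that $L_y\tilde f=0$. By Lemma \ref{A3}(a) and the bound on $Qf$, we have $e=\sum_jx_jS_jf+e_0$ with $S_j\in\Psi^0$ and $\|e_0\|_{L^p(\R^n)}\le C\mathcal E$. We use the elementary inequality
\begin{equation}\label{elem} |a+b|^p\le|a|^p+C(|a|^{p-1}|b|+|b|^p). \end{equation}
Together with Young's inequality and \eqref{mom}, it gives $\int|\tilde f|^pdx\le1+C\mathcal E$. In the same way $\tilde h=\psi h-Q'_y(\psi h)$ satisfies $L'_y\tilde h=0$ and $\int|\tilde h|^{q'}dx\le1+C\mathcal E$. If $L'=0$, then $\tilde h=\psi h$, and this bound needs no control of $\|h\|_{-1,q'}$. By \eqref{reduce}, the last integral in \eqref{pair} equals $\int\langle T_y\tilde f,\tilde h\rangle dx$. Its modulus is at most $K+C\mathcal E$, which proves \eqref{step1}.

\medskip
\textbf{Step 2:} For every $\eta\in(0,1)$ there exist $R\ge1$ and $\nu_0\in(0,1/R]$ with the following property. If
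\[ \|f\|_p=\|h\|_{q'}=1,\qquad N(f)+N'(h)\le\nu\le\nu_0,\qquad |(Tf,h)|\ge K-\nu_0, \]
then there is $y\in M$ such that
\begin{equation}\label{step2} \int_{\{d_y>R\nu\}}|f|^p\le\eta. \end{equation}

Let $\epsilon\in(0,1)$. Apply Lemma \ref{A4} to the measure $|h|^{q'}dv_g$ with $r=R\nu$, and call the resulting functions $\chi_i$. At most one of them is nonzero at any point, so $(\chi_i):M\to\ell^q$ has Lipschitz constant at most $C/(\epsilon r)$. By H\"older's inequality and Lemma \ref{A1}(b),
\begin{align*}
(Tf,h)&=\sum_i(\chi_iTf,\chi_ih)+O(\epsilon^{1/q'})\\
&=\sum_i(T(\chi_if),\chi_ih)+O\Big(\epsilon^{1/q'}+\frac1{\epsilon R}\Big).
\end{align*}
Put $b_i=\|\chi_if\|_p$ and $c_i=\|\chi_ih\|_{q'}$. Then $\sum b_i^p\le1$ and $\sum c_i^{q'}\le1$. So for any set $I$ of indices,
\[ \sum_{i\in I}b_ic_i\le\Big(\sum_{i\in I}b_i^q\Big)^{1/q}\le\max_{i\in I}b_i^{1-p/q}. \]
Since $T$ is bounded, the indices with $b_i<\epsilon$ contribute at most $C\epsilon^{1-p/q}$. There are at most $\epsilon^{-p}$ other indices. For each of them, \eqref{step1} and \eqref{Nchi} give
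\[ |(T(\chi_if),\chi_ih)|\le(K+Cr)b_ic_i+\frac C{\epsilon R}. \]
Altogether,
\[ K-\nu_0\le(K+CR\nu_0)\max_ib_i^{1-p/q}+C\Big(\epsilon^{1/q'}+\epsilon^{1-p/q}+\frac1{\epsilon^{1+p}R}\Big). \]
Choose $\epsilon$ small, then $R$ large, then $\nu_0$ small. Since $K>0$, we obtain $\max_ib_i^p\ge1-\eta$. Each $\chi_i$ vanishes outside a ball of radius $R\nu$, so \eqref{step2} follows.

\subsection{Main Argument}

We will fix $\Lambda\ge1$ and then $\eta$, which determines $R$ and $\nu_0$. Let $\|f\|_p=\|h\|_{q'}=1$ and $\nu=N(f)+N'(h)$. We must show that $|(Tf,h)|\le K+B\nu$. This is clear if $|(Tf,h)|\le K$, and it follows from the boundedness of $T$ if $\nu>\nu_0$. Otherwise, take $y$ from Step 2 and set
\[ \rho=\min(\Lambda d_y,1),\qquad\phi=1-\rho,\qquad m=\int\rho|f|^p,\qquad m'=\int\rho|h|^{q'}. \]

Since $\phi^p\le1-\rho$, we have $\|\phi f\|_p\le1-m/p$. Likewise $\|\phi h\|_{q'}\le1-m'/q'$. With $\kappa=K/(4\max(p,q'))$ it follows that
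\[ K\|\phi f\|_p\|\phi h\|_{q'}\le K-2\kappa(m+m'). \]
Where $\phi\ne0$ we have $d_y=\rho/\Lambda$. Moreover $\phi^p$ is a decreasing function of $\rho$. Chebyshev's integral inequality for the probability measure $|f|^pdv_g$ therefore gives
\[ \int d_y|\phi f|^p=\frac1\Lambda\int\rho\,\phi^p|f|^p\le\frac m\Lambda\int|\phi f|^p. \]
The same holds for $h$ with $m'$. We now apply \eqref{step1} to $\phi f$ and $\phi h$ and use \eqref{Nchi}:
\[ |(T(\phi f),\phi h)|\le K-2\kappa(m+m')+\frac C\Lambda(m+m')+C\Lambda\nu. \]
This bound is trivial if $\phi f$ or $\phi h$ vanishes. The constant $C$ does not depend on $\Lambda$, so we can fix $\Lambda$ such that
\begin{equation}\label{gain} |(T(\phi f),\phi h)|\le K-\kappa(m+m')+C\nu. \end{equation}

On the other hand, $0\le1-\phi^2\le2\rho$. We use Lemma \ref{A1}(b), Young's inequality, and Lemma \ref{A2} with $k=1$ and $\mu=R\nu$, which applies by \eqref{step2}. This gives
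\begin{align*}
|(Tf,h)-(T(\phi f),\phi h)|&\le2\int\rho|Tf||h|+C\nu\\
&\le\kappa m'+C\int\rho|Tf|^q+C\nu\\
&\le\kappa m'+C\eta^{q/p-1}m+CR\nu,
\end{align*}
with $C$ independent of $\eta$. Fix $\eta$ so that $C\eta^{q/p-1}\le\kappa$. Adding \eqref{gain} yields $|(Tf,h)|\le K+CR\nu$, and \eqref{main} is proved.

To see that $K$ is optimal, fix $y$ and take $f\in L^p(\R^n)$, $h\in L^{q'}(\R^n)$ with $L_yf=0$ and $L'_yh=0$. Let $f^\mu=\mu^{-n/p}f(\cdot/\mu)$ and $f_\mu=\psi f^\mu$, and define $h_\mu$ similarly. As $\mu\to0$ we have $\|d_yf_\mu\|_p\to0$ and $f_\mu\rightharpoonup0$ in $L^p$, hence $\|f_\mu\|_{-1,p}\to0$. By Lemma \ref{A1} with $\chi=d_y$, we get $d_ySf_\mu\to0$ in $L^p$ for $S\in\Psi^0$, and in $L^q$ for $S\in\Psi^{-s}$. With Lemma \ref{A3}(a), this shows that $(1-\psi)Sf_\mu$ and $\psi Sf_\mu-S_yf^\mu$ tend to $0$ in the same spaces. Thus $N(f_\mu)\to0$, and likewise $N'(h_\mu)\to0$. By scale invariance, $(Tf_\mu,h_\mu)\to(T_yf,h)$. So any constant admissible in \eqref{main} is at least $K$. \qed

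\begin{proof}[Proof of Corollary \ref{cor}]
Let $G$ be the Green operator of the Hodge Laplacian. Take $s=1$, $q'=r$, and
\[ T=\dd^*G,\qquad L=(1+\Delta)^{-1/2}\dd,\qquad L'=(1+\Delta)^{-1/2}\dd^*. \]
Let $f=\dd\alpha$ and $h=*\dd\beta$. Then $Lf=0$ and $L'h=0$, so $N(f)\le C\|\alpha\|_p$ and $N'(h)\le C\|\beta\|_r$. Since $\alpha-Tf$ is closed, $\int\alpha\wedge\dd\beta=\pm(Tf,h)$. On $\R^n$, functions with Fourier transform in $C_c^\infty(\R^n\setminus0)$ are dense in $L^p$ and in $L^r$. Projecting them shows that differentials of Schwartz forms are dense among closed forms. So the constant in Theorem \ref{thm3} is the Euclidean one.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Choose $T\in\Psi^{-s}$ with principal symbol $(\sigma_A^*\sigma_A)^{-1}\sigma_A^*$, and let $L=1-AT$ and $L'=0$. Then $\ker\sigma_L$ is the range of $\sigma_A$, condition \eqref{reduce} holds, and $1-TA\in\Psi^{-1}$.

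If $v$ is a Schwartz function, then $L_yA_yv=0$ and $T_yA_yv=v$. By the density argument just given, such functions $A_yv$ are dense in the kernel of $L_y$ in $L^p$. Hence the constant $K$ of Theorem \ref{thm3} equals $K_A$.

It suffices to consider smooth $u$. Put $f=Au$ and $\nu=C_1\|u\|_{s-1,p}$. Since $LA=A(1-TA)\in\Psi^{s-1}$, we can choose $C_1\ge1$ so that
\begin{equation}\label{param} N(f)\le\nu,\qquad\|u-Tf\|_q\le\nu. \end{equation}
Part (i) now follows from \eqref{main}. Conversely, (i) with any constant, applied to sections of the form $Tf$, implies \eqref{main} with that constant. So $K_A$ is optimal in (i). It is then optimal in (ii), which implies (i).

We turn to (ii), and again fix $\Lambda\ge1/\delta$ and then $\eta$. By \eqref{param} we may assume $\|f\|_p=1$, $\nu\le\nu_0$, and $\|u\|_q\ge K$. Then $\|Tf\|_q\ge K-\nu_0$. Step 2, with $h$ norming $Tf$, gives a point $y$ satisfying \eqref{step2}.

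Let $\zeta(x)=\exp(-|x|^2/(1-|x|^2))$ for $|x|<1$, extended by $0$, and set
\[ \phi(x)=\zeta(\Lambda x),\qquad\rho=\min(\Lambda d_y,1)^2,\qquad m=\int\rho|f|^p. \]
Then $\rho\le1-\phi\le C\rho$ and $\phi\,d_y^2\le\Lambda^{-2}\rho$. Until $\Lambda$ is fixed, constants that depend on it are written $C_\Lambda$. First,
\begin{equation}\label{t1} \int|\phi f|^pdx\le\int\phi(1+Cd_y^2)|f|^p\le1-m+C\Lambda^{-2}m. \end{equation}
By Lemma \ref{A3}(b), $A_y(\phi u)=\phi f+e_2+e_1$, where
\[ e_2=\phi\sum_{j,k}x_jx_kS_{jk}u,\qquad e_1=\sum_jx_jS_ju+S_0u+Zu. \]
Here $S_{jk}$, $S_j$, $S_0$ have orders $s$, $s-1$, $s-2$, and $S_{jk}$ does not depend on $\Lambda$.

We have $\|S_{jk}u-S_{jk}Tf\|_p\le C\nu$ and $S_{jk}T\in\Psi^0$. So Lemma \ref{A2} gives $\int\rho|S_{jk}u|^p\le Cm+C_\Lambda\nu^\tau$. Since $|e_2|\le\Lambda^{-2}\rho\sum|S_{jk}u|$, Young's inequality yields
\begin{equation}\label{t2} \int\big(|\phi f|^{p-1}|e_2|+|e_2|^p\big)dx\le C\Lambda^{-2}m+C_\Lambda\nu^\tau. \end{equation}

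Next, $\|e_1\|_{L^p(\R^n)}\le C_\Lambda\nu$. Since $p<n$, Hardy's inequality gives
\[ \big\||x|^{-1}S_0u\big\|_p\le C\|S_0u\|_{1,p}\le C_\Lambda\nu, \]
and therefore $\||x|^{-1}e_1\|_{L^p(B_{1/\Lambda})}\le C_\Lambda\nu$. We also have
\[ \Big(\int_{B_{1/\Lambda}}d_y^{p'}|f|^p\Big)^{1/p'}\le m^{1/\tau'}. \]
For $p\le2$ this holds because $d_y^{p'}\le\rho$ on $B_{1/\Lambda}$, and for $p>2$ it follows from H\"older's inequality. Consequently
\begin{equation}\label{t3} \int\big(|\phi f|^{p-1}|e_1|+|e_1|^p\big)dx\le C_\Lambda(\nu m^{1/\tau'}+\nu^p)\le\frac m4+C_\Lambda\nu^\tau. \end{equation}
We combine \eqref{t1}--\eqref{t3} by means of \eqref{elem} and fix $\Lambda$ large. The result is
\begin{equation}\label{above} \int|A_y(\phi u)|^pdx\le1-\frac m2+C\nu^\tau. \end{equation}

For the other side we use \eqref{param} and Lemma \ref{A2} with $k=2$ and $\mu=R\nu$:
\begin{equation}\label{below}
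\begin{split}
\int|\phi u|^qdx&\ge\|u\|_q^q-C\int\rho|u|^q\\
&\ge\|u\|_q^q-C\eta^{q/p-1}m-C(R\nu)^\tau.
\end{split}
\end{equation}
Insert \eqref{above} and \eqref{below} in the Euclidean inequality $\|\phi u\|_q\le K\|A_y(\phi u)\|_p$. Since $(1-\frac m2)^{q/p}\le1-\frac m2$, we obtain
\[ \|u\|_q^q\le K^q\Big(1-\frac m2\Big)+C\eta^{q/p-1}m+C(R\nu)^\tau. \]
Fix $\eta$ so that $C\eta^{q/p-1}\le K^q/2$. Then $\|u\|_q^q\le K^q+C\nu^\tau$, and since $K>0$ this implies $\|u\|_q^\tau\le K^\tau+C\nu^\tau$. \qed

\section{Proof of Theorem \ref{thm2}}

Here $q=\frac n{n-1}$ and $K=K_A$. Parallel transport identifies all the operators $A_y$ isometrically with one operator $A_0$ on $\R^n$. Rescaling a function in $C_c^\infty(\R^n)$ into a small ball shows that $K$ is finite, by \eqref{sob1}, and that no smaller constant is admissible.

Let $X$ be the completion of the smooth sections for the norm $\|u\|_X=\|Au\|_1+\|u\|_1$. It embeds in $L^q$ and is preserved by multiplication by Lipschitz functions. Suppose the theorem is false. Then for each integer $\alpha\ge2$, the functional
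\[ J_\alpha(u)=\|Au\|_1+\alpha\|u\|_1 \]
takes a value below $1/K$ on the closed set $\mathcal N=\{u\in X:\|u\|_q=1\}$. As $J_\alpha$ is continuous and nonnegative, Ekeland's variational principle \cite{Ekeland} gives $u=u_\alpha\in\mathcal N$ with
\begin{equation}\label{eke} J_\alpha(u)<\frac1K,\qquad J_\alpha(v)\ge J_\alpha(u)-\frac1\alpha\|v-u\|_X\quad\text{for all }v\in\mathcal N. \end{equation}
Put $\nu=\|u\|_1$, so that $0<\nu<1/(K\alpha)$, and put $G=|Au|+|u|$. All constants below are independent of $\alpha$.

\subsection{Asymptotic Analysis}\mbox{}

\textbf{Step 1:} For every Lipschitz function $\chi\ge0$,
\begin{equation}\label{cacc} \Big(1-\frac1\alpha\Big)\int\chi G\le\Big(1+\frac1\alpha\Big)\frac1K\int\chi|u|^q+C\int|\nabla\chi||u|. \end{equation}

Let $I=\int\chi|u|^q$ and $v_t=(1-t\chi)u/\|(1-t\chi)u\|_q$. As $t\to0^+$ we have $\|(1-t\chi)u\|_q=1-tI+o(t)$. Hence
\begin{align*}
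J_\alpha(v_t)&\le J_\alpha(u)+t\Big(\frac IK-\int\chi G+C\int|\nabla\chi||u|\Big)+o(t),\\
\|v_t-u\|_X&\le t\Big(\frac IK+\int\chi G+C\int|\nabla\chi||u|\Big)+o(t),
\end{align*}
and \eqref{cacc} follows from \eqref{eke}.

By H\"older's inequality, $I\le\|\chi u\|_q(\int_{\{\chi>0\}}|u|^q)^{1/n}$. Combining this with \eqref{cacc}, and with \eqref{sob1} for $\chi u$, we find $\eta\in(0,1)$ such that
\begin{equation}\label{small} \int_{\{\chi>0\}}|u|^q\le\eta\quad\Longrightarrow\quad\|\chi u\|_q+\int\chi G\le C\int|\nabla\chi||u|. \end{equation}

Call a coordinate ball \emph{light} if the integral of $|u|^q$ over it is at most $\eta$. By \eqref{small}, every ball $D$ of radius $r$ inside a light ball satisfies the reverse H\"older inequality $\|u\|_{L^q(\frac12D)}\le Cr^{-1}\|u\|_{L^1(D)}$. Gehring's lemma \cite[Chapter V]{Giaquinta} states that such inequalities improve their exponent. That is, there is $q_1>q$, depending only on $n$ and $C$, such that every light ball $D$ of radius $r$ satisfies
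\begin{equation}\label{gehring} \|u\|_{L^{q_1}(\frac12D)}\le Cr^{\frac n{q_1}-\frac nq}\|u\|_{L^q(D)}. \end{equation}

\medskip
\textbf{Step 2:} Choose $\mu=\mu_\alpha>0$ and $y=y_\alpha\in M$ such that
\[ \int_{\{d_y<\mu\}}|u|^q=\max_{z\in M}\int_{\{d_z<\mu\}}|u|^q=\eta. \]
Then $\mu\le C\nu$, and there is $R\ge1$ such that, along a subsequence,
\begin{equation}\label{tail} \int_{\{d_y>R\mu\}}|u|^q\le\eta,\qquad\int(d_y+\mu)(G+|u|^q)\le C\nu. \end{equation}

By \eqref{small}, the $L^q$ norm of $u$ on any geodesic ball of radius $\mu/2$ is at most $C\nu/\mu$. A bounded number of these balls cover $\{d_y<\mu\}$. Hence $\mu\le C\nu$, and in particular $\mu\to0$.

In the chart at $y$, let $U_\alpha(x)=\mu^{n-1}u(\mu x)$. Coordinate balls of radius $\mu/2$ are light, so $U_\alpha$ is bounded in $L^{q_1}_{loc}(\R^n)$ by \eqref{gehring}. If $\chi$ is a standard cutoff for a ball of any radius, then $\|\chi u\|_X\le C$, because $\|\nabla\chi\|_n\le C$. Lemma \ref{A5} then shows that $U_\alpha$ is precompact in $L^1_{loc}$. So a subsequence converges in $L^q_{loc}$ to some $U$ with $\eta\le\|U\|_q^q\le1$.

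The coefficients of the rescaled operators converge in $C^1_{loc}$ to those of $A_0$. By \eqref{cacc} and lower semicontinuity, $A_0U$ is a measure, and for $0\le\chi\in C_c^\infty(\R^n)$,
\[ \int\chi\,d|A_0U|\le\frac1K\int\chi|U|^qdx+C\int|\nabla\chi||U|dx. \]
The Euclidean inequality applies to $\chi U$ after mollification, so
\[ \|\chi U\|_q\le\int\chi|U|^qdx+C\int|\nabla\chi||U|dx. \]
Let $\chi$ be a standard cutoff for $B_r$ and let $r\to\infty$. The last integral is at most $C\|U\|_{L^q(\R^n\setminus B_r)}$, which tends to $0$. Thus $\|U\|_q\le\|U\|_q^q$, and therefore $\|U\|_q=1$. This gives the first part of \eqref{tail}.

We can now apply \eqref{small} with $\chi=(d_y-R\mu)_+$. It gives $\int\chi G\le C\nu$ and $\int\chi|u|^q\le\|\chi u\|_q\le C\nu$. Since $\mu\le C\nu$, the second part of \eqref{tail} follows.

Step 2 also provides $c>0$ such that every coordinate ball with center $x\in B_\delta$ and radius at most $c\max(|x|,\mu)$ is light.

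\subsection{Main Argument}

Let $r_j=2^{-j}\delta/8$, and choose $j_*$ with $\mu\le r_{j_*}<2\mu$. Let $\theta$ be a smooth, radially nonincreasing cutoff, equal to $1$ on $B_1$ and supported in $B_2$. Set
\[ \chi_j=\theta(x/r_j)-\theta(x/r_{j+1})\quad(0\le j<j_*),\qquad\chi_{j_*}=\theta(x/r_{j_*}). \]
These functions are nonnegative, and their sum is $\chi=\theta(x/r_0)$. For $t>1$ let $\Omega_j^t=\{r_j/t\le|x|\le tr_j\}$, with the lower bound omitted when $j=j_*$. Then $\chi_j$ is supported in $\Omega_j^2$.

Let $w_j=\xi_ju$, where the cutoff $\xi_j$ equals $1$ on $\Omega_j^4$, is supported in $\Omega_j^8$, and has $|\nabla\xi_j|\le C/r_j$. Put $a_j=\|w_j\|_X$ and $b_j=\|u\|_{L^q(\Omega^8_j)}$. By \eqref{cacc} and H\"older's inequality, $a_j\le Cb_j$. We also have $a_j\le C\int_{\Omega_j^8}(G+|u|/r_j)$, so \eqref{tail} gives
\begin{equation}\label{sum} \sum_jr_j(a_j+b_j^q)\le C\nu. \end{equation}

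Let $k\ge3$ be a constant to be chosen. Let $\varphi_j$ be a standard even mollifier at scale $\ell_j=r_j^k$, and define
\[ u_j=\varphi_j*w_j,\qquad v=\sum_j\chi_ju_j\in C_c^\infty(\R^n). \]
By Lemma \ref{A5},
\begin{equation}\label{trans} \|u_j-w_j\|_1\le\sup_{|z|\le\ell_j}\|w_j(\cdot+z)-w_j\|_1\le C\ell_j\log\Big(\frac{r_j}{\ell_j}\Big)a_j, \end{equation}
where the norms are taken with respect to $dx$.

We first bound $v$ from below. Covering $\Omega_j^4$ by a bounded number of halves of light balls, we get from \eqref{gehring} that
\[ \|u_j-u\|_{L^{q_1}(\Omega_j^2)}\le Cr_j^{\frac n{q_1}-\frac nq}b_j. \]
By \eqref{trans}, $\|u_j-u\|_{L^1(\Omega_j^2)}\le Cr_j(\ell_j/r_j)^{1/2}b_j$. Interpolation gives $\beta>0$, depending only on $q$ and $q_1$, with
\[ \|u_j-u\|_{L^q(\Omega_j^2)}\le C(\ell_j/r_j)^\beta b_j. \]
Fix $k$ so that $(k-1)\beta\ge1$. The right side is then at most $Cr_jb_j$. By convexity, $|v|^q\ge|\chi u|^q-q|u|^{q-1}\sum_j\chi_j|u_j-u|$. Hence \eqref{tail} and \eqref{sum} give
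\begin{equation}\label{vbelow} \int|v|^qdx\ge\int|\chi u|^qdx-C\sum_jr_jb_j^q\ge1-C\nu. \end{equation}

Next we bound $A_0v$. By the Leibniz rule,
\[ |A_0v|\le\sum_j\chi_j|\varphi_j*A_0w_j|+C\sum_j|\nabla\chi_j||u_j-u|+C|\nabla\chi||u|. \]
Since $k\ge3$, the last two terms have integral at most $C\nu$, by \eqref{trans} and \eqref{sum}. Because the symbol is parallel, in our chart
\[ A_0=A+\sum_{i=1}^nc_i\partial_i+c_0,\qquad|c_i|\le C|x|^2,\quad|\nabla c_i|\le C|x|,\quad|c_0|\le C. \]
We have $w_j=u$ within distance $\ell_j$ of the support of $\chi_j$, and
\[ \sum_j\varphi_j*\chi_j\le1+C\sum_j\frac{\ell_j}{r_j}\mathbf 1_{\Omega_j^4}\le1+C(|x|+\mu). \]
Therefore, by \eqref{tail},
\[ \sum_j\int\chi_j|\varphi_j*((A+c_0)w_j)|dx\le\|Au\|_1+C\nu. \]

For the remaining terms, write
\[ \varphi_j*(c_i\partial_iw_j)=\partial_i\varphi_j*(c_iw_j)-\varphi_j*((\partial_ic_i)w_j). \]
The function $\partial_i\varphi_j$ has mean zero and $L^1$ norm at most $C/\ell_j$. So \eqref{trans} gives
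\[ \|\varphi_j*(c_i\partial_iw_j)\|_1\le Cr_j^2\log\Big(\frac{r_j}{\ell_j}\Big)a_j+Cr_j\|w_j\|_1\le Cr_ja_j. \]
Here the quadratic vanishing of $c_i$ absorbs the logarithm. Summing with \eqref{sum}, we conclude that
\begin{equation}\label{vabove} \int|A_0v|dx\le\|Au\|_1+C\nu. \end{equation}

Finally, \eqref{vbelow}, the Euclidean inequality, \eqref{vabove}, and \eqref{eke} give
\[ 1-C\nu\le\|v\|_{L^q(\R^n)}\le K\|Au\|_1+C\nu<1-K\alpha\nu+C\nu. \]
Since $\nu>0$, this is impossible for large $\alpha$. \qed

\appendix
\section{Technical Lemmas}

We use the following standard facts; see \cite{Stein,Taylor}. An operator in $\Psi^a$ maps $H^{b,p}$ to $H^{b-a,p}$ for $1<p<\infty$. If $a>-n$, the derivatives of order $j\ge0$ of its kernel are $O(d_g(x,z)^{-n-a-j})$ off the diagonal. We also use Calder\'on's commutator theorem \cite{Calderon}, in the form due to Coifman and Meyer \cite{CM} (see also \cite[\S3.6]{Taylor}): if $P\in\Psi^1$, $1<p<\infty$, and $\chi$ is Lipschitz, then
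\begin{equation}\label{cald} \|[P,\chi]f\|_p\le C\Lip(\chi)\|f\|_p. \end{equation}
The constants in these results, and hence in the lemmas below, are uniform over bounded families of operators.

\begin{lem}\label{A1}
Let $1<p<\infty$ and $f\in L^p$.
\begin{enumerate}
\item[(a)] If $S\in\Psi^0$ and $\chi$ is Lipschitz, then
\[ \|[S,\chi]f\|_p\le C\Lip(\chi)\|f\|_{-1,p},\qquad\|\chi f\|_{-1,p}\le C(\|\chi\|_\infty+\Lip\chi)\|f\|_{-1,p}. \]
\item[(b)] Let $p<q<\infty$, $s=\frac np-\frac nq$, and $S\in\Psi^{-s}$. If a finite family $\chi=(\chi_i)$ is Lipschitz as a map $M\to\ell^q$, then
\[ \Big(\sum_i\|[S,\chi_i]f\|_q^q\Big)^{1/q}\le C\Lip(\chi)\|f\|_{-1,p}. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_0=(1+\nabla^*\nabla)^{-1}f$ and $f_1=\nabla f_0$. Then $f=f_0+\nabla^*f_1$ and $\|f_0\|_p+\|f_1\|_p\le C\|f\|_{-1,p}$. Moreover
\begin{equation}\label{comm} [S,\chi]f=[S,\chi]f_0+[S\nabla^*,\chi]f_1-S[\nabla^*,\chi]f_1, \end{equation}
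and $[\nabla^*,\chi]$ is a bundle map of norm at most $C\Lip\chi$. The first estimate in (a) now follows from \eqref{cald}. The second is dual to the corresponding estimate in $H^{1,p'}$.

For (b), the kernels of $S$ and $S\nabla^*$ are $O(d_g^{s-n})$ and $O(d_g^{s-n-1})$. Taking the commutator multiplies a kernel by $\chi(z)-\chi(x)$. So each term in \eqref{comm} has pointwise $\ell^q$ norm at most
\[ C\Lip(\chi)\int_Md_g(x,z)^{s-n}(|f_0|+|f_1|)(z)\,dv_g(z). \]
When the kernel of $S\nabla^*$ is not integrable, we first truncate its symbol at high frequency. This preserves the kernel bound uniformly, and we then pass to the weak limit. The Hardy--Littlewood--Sobolev inequality completes the proof.
\end{proof}

\begin{lem}\label{A2}
Let $1<p\le q<\infty$, $s=\frac np-\frac nq$, and $S\in\Psi^{-s}$. Let $k\in\{1,2\}$, $\Lambda\ge1$, $y\in M$, and $\rho=\min(\Lambda d_y,1)^k$. Suppose that $\mu,\eta\in(0,1]$ and
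\[ \|f\|_p\le1,\qquad\|f\|_{-1,p}\le\mu,\qquad\int_{\{d_y>\mu\}}|f|^p\le\eta. \]
Then
\[ \int\rho|Sf|^q\le C\eta^{q/p-1}\int\rho|f|^p+C_\Lambda\mu^{\min(k,p)}. \]
The constants do not depend on $f,y,\mu,\eta$, and $C$ does not depend on $\Lambda$.
\end{lem}

\begin{proof}
Let $w=(\rho^{1/q}-(\Lambda\mu)^{k/q})_+$. Then $w=0$ on $\{d_y\le\mu\}$, and
\[ w^q\le\rho\le2^q\big(w^q+(\Lambda\mu)^k\big),\qquad\Lip w\le C_\Lambda\max(1,\mu^{k/q-1}). \]
By Lemma \ref{A1},
\[ \|wSf\|_q\le\|S(wf)\|_q+\|[S,w]f\|_q\le C\|wf\|_p+C_\Lambda\max(\mu,\mu^{k/q}). \]
H\"older's inequality on $\{d_y>\mu\}$ gives $\|wf\|_p^q\le\eta^{q/p-1}\int w^q|f|^p$. Since $\|Sf\|_q\le C$ and $\max(\mu^q,\mu^k)\le\mu^{\min(k,p)}$, the lemma follows.
\end{proof}

\begin{lem}\label{A3}
Let $a>-n$, $S\in\Psi^a$, $y\in M$, and $\phi\in C_c^\infty(B_{2\delta})$.
\begin{enumerate}
\item[(a)] There are $S_1,\dots,S_n\in\Psi^a$ and $S_0\in\Psi^{a-1}$ such that on $\R^n$,
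\[ S_y(\phi f)-\phi Sf=\sum_jx_jS_jf+S_0f+Zf. \]
\item[(b)] If $S$ is geometric and $\nabla\phi(0)=0$, there are $S_{jk}\in\Psi^a$ independent of $\phi$, $S_j\in\Psi^{a-1}$, and $S_0\in\Psi^{a-2}$ such that on $\R^n$,
\[ S_y(\phi f)-\phi Sf=\phi\sum_{j,k}x_jx_kS_{jk}f+\sum_jx_jS_jf+S_0f+Zf. \]
\end{enumerate}
The operators $S_{jk},S_j,S_0$ take values in sections supported in $B_{4\delta}$, and they form bounded families as $y$ varies. The term $Zf$ vanishes on $B_{3\delta}$, and $|Zf(x)|\le C_{b,p}(1+|x|)^{-n-a}\|f\|_{b,p}$ for all $b\in\R$ and $1<p<\infty$.
\end{lem}

\begin{proof}
Take $\psi_1\in C_c^\infty(B_{4\delta})$ equal to $1$ on $B_{3\delta}$, and let $Zf=(1-\psi_1)S_y(\phi f)$. Away from the origin, the convolution kernel of $S_y$ is smooth and homogeneous of degree $-n-a$. This gives the bound on $Zf$.

Since $a>-n$, cutting off the symbol of $S_y$ near $\xi=0$ changes $\psi_1S_y\phi$ by a smoothing operator. Thus $\psi_1S_y\phi-\phi S\in\Psi^a$. If $\sigma_a+\sigma_{a-1}+\cdots$ is the symbol of $S$ in the chart, the two leading terms of the symbol of this difference are
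\[ \phi(x)\big(\sigma_a(0,\xi)-\sigma_a(x,\xi)\big)\qquad\text{and}\qquad-i\,\partial_\xi\sigma_a(0,\xi)\cdot\nabla\phi(x)-\phi(x)\sigma_{a-1}(x,\xi). \]
The first vanishes at $x=0$, so Taylor's formula gives (a).

In case (b), condition \eqref{geom} lets us write $\sigma_a(0,\xi)-\sigma_a(x,\xi)=\sum x_jx_k\sigma_{jk}(x,\xi)$. We take $S_{jk}$ with principal symbol $\psi_1\sigma_{jk}$. After subtracting $\phi\sum x_jx_kS_{jk}$, we are left with an operator of order $a-1$ whose principal symbol vanishes at $x=0$. Another use of Taylor's formula gives (b). All bounds are uniform in $y$ because $M$ is compact.
\end{proof}

The next lemma is a standard padded decomposition of a doubling metric space.

\begin{lem}\label{A4}
Let $\omega$ be a probability measure on $M$ and let $\epsilon,r\in(0,1]$. There are finitely many functions $\chi_i:M\to[0,1]$ with $\Lip\chi_i\le C/(\epsilon r)$ such that the sets $\{\chi_i>0\}$ are disjoint, each lies in a ball of radius $r$, and $\omega(\bigcup_i\{\chi_i=1\})\ge1-\epsilon$.
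\end{lem}

\begin{proof}
Let $\{y_i\}$ be a maximal $\frac r2$-separated set. Each point lies in at most $C_0$ of the balls $\{d_{y_i}<r\}$, where $C_0$ depends only on $M$. Let $J=\lceil C_0/\epsilon\rceil$ and $t=r/(4J)$. The region $\{\frac r2\le d_{y_i}<r\}$ contains $J$ disjoint annuli of width $2t$. One of them, say $\{|d_{y_i}-r_i|<t\}$, has measure at most $\omega(\{d_{y_i}<r\})/J$. The union $W$ of the chosen annuli has measure at most $\epsilon$.

The sets $V_i=\{d_{y_i}<r_i\}\setminus\bigcup_{j<i}\{d_{y_j}<r_j\}$ partition $M$. If $x\in V_i\setminus W$, then the open ball of radius $t$ about $x$ lies in $V_i$. So we may take $\chi_i=\min(1,t^{-1}\operatorname{dist}(\cdot,M\setminus V_i))$.
\end{proof}

\begin{lem}\label{A5}
Let $A$ and $X$ be as in Section 4. If $w\in X$ is supported in $\{|x|\le r\}$ in a normal chart, with $r\le\delta$, then for $0<|z|\le r$,
\[ \int|w(x+z)-w(x)|dx\le C|z|\Big(1+\log\frac r{|z|}\Big)\|w\|_X. \]
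\end{lem}

\begin{proof}
With $T$ as in Section 3, we have $w=T(Aw)+(1-TA)w$, and both $T$ and $1-TA$ lie in $\Psi^{-1}$. Let $H$ be the kernel of either one. Then $|H(x,x')|\le C|x-x'|^{1-n}$ and $|\nabla_xH(x,x')|\le C|x-x'|^{-n}$. We use the first bound where $|x-x'|\le2|z|$ and the second elsewhere. For $|x'|\le r$ this gives
\[ \int_{|x|\le2r}|H(x+z,x')-H(x,x')|dx\le C|z|\Big(1+\log\frac r{|z|}\Big). \]
Since $w$ and $Aw$ are supported in $\{|x'|\le r\}$, Fubini's theorem finishes the proof.
\end{proof}

\end{document}
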